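\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Optimal mean-field convergence of jump-diffusion consensus based optimization for H\"older and discontinuous objective functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
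\maketitle

\begin{abstract}
Kalise, Sharma and Tretyakov proved that jump-diffusion consensus based optimization (CBO) converges to its mean-field limit in mean square when the objective function is locally Lipschitz. We prove that the mean-square error of the algorithm with $N$ particles and time step $h$ is $O(N^{-1}+h)$, which is optimal, and we remove the Lipschitz condition. For objectives that are H\"older continuous with any positive exponent, the bound holds for all $N$ and $h$, including the continuous-time particle system. For objectives that are only Borel measurable, it holds whenever $h\ge\exp(-N^{\kappa})$, for some $\kappa>0$. Outside the Lipschitz case we assume that the initial density has bounded variation and that the multiplicative jump factor has a negative moment. Examples show that neither condition can be dropped and that the order of this moment is sharp.
\end{abstract}

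\section{Introduction}

Consensus based optimization \cite{PTTM,CCTT,CJLZ} searches for the minimum of a function $f:\R^d\to\R$ by moving $N$ particles towards, and randomly around, their average weighted by $e^{-\alpha f}$. The method only evaluates $f$, so it can be run on objectives that are not even continuous, such as those involving classification errors or discontinuous penalties. Its analysis is usually carried out for the mean-field limit and then transferred to the algorithm by estimating the distance between the two. The estimates of this kind known to us require $f$ to be locally Lipschitz.

Kalise, Sharma and Tretyakov \cite{KST} added compound Poisson noise to CBO. Their main theorem states that, for locally Lipschitz $f$ of quadratic growth, the particles converge in mean square to independent copies of the mean-field process. They also proved convergence of the Euler scheme, uniformly in $N$. The bounds given by their proofs are negative powers of $\log\log N$ and $\log\log(1/h)$. We improve these results as follows.
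\begin{itemize}
\item[(i)] We prove that the Euler particles $Y^i_N$ and the mean-field processes $X^i$ satisfy
\begin{equation}\label{intro}
\E\sup_{t\le T}|Y_N^i(t)-X^i(t)|^2\le C(N^{-1}+h).
\end{equation}
If $f$ is locally H\"older with exponent $s\in(0,1]$, this holds for all $N$ and all $h\geq0$, where $h=0$ stands for the continuous-time system. If $f$ is only Borel ($s=0$), it holds for $h\ge\exp(-N^\kappa)$, a range that contains the balanced choice $h\asymp1/N$. See Theorem~\ref{main}. For $s<1$ we assume that the initial density has bounded variation, and that the factor by which a jump multiplies the distance to the weighted average has a negative moment of order $1-s$.
\item[(ii)] We prove that the mean-field equation is well posed under the same assumptions.
\item[(iii)] We show that the rate in \eqref{intro} is optimal, that the order $1-s$ cannot be lowered, and that existence of an initial density is not enough.
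\end{itemize}

Without jumps, the mean-field limit was obtained without a rate in \cite{HQ}, and with a rate on an event of large probability in \cite{FKR}. The closest results to ours are those of Gerber, Hoffmann and Vaes \cite{GHV}, who proved the optimal rate in $N$, and of Bonandin, Riedl and Veneruso \cite{BRV}, who included the time discretization. Other variants of CBO are treated in \cite{Haug}. A bound uniform in time is proved in \cite{GHKV} for bounded Lipschitz objectives and small noise. The Lipschitz case of our theorem is a short extension of this work to jumps. The main contribution is the case $s<1$, and especially $s=0$, which to our knowledge is new also without jumps.

When $f$ is irregular, the synchronous coupling \cite{Sz} no longer controls the difference of the weighted averages. Girsanov's theorem, which handles measurable interactions in the drift \cite{La}, is not available because the interaction enters the diffusion coefficient. The results of \cite{CF,FS} for irregular coefficients require a non-degenerate diffusion, whereas the CBO noise degenerates on moving hyperplanes. We instead treat the weighted average as an arbitrary adapted control, and prove a law of large numbers for Borel test functions that is uniform over all bounded controls. The proof uses a parametrix for Markov chains, in the spirit of \cite{KM}. The parametrix depends on the future of the control, but only through finitely many numbers, so a union bound restores the martingale structure. The degeneracy is handled by the determinant inequality known in the bandit literature as the elliptical potential lemma \cite{APS}.

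Section~\ref{s2} describes the model, Section~\ref{s3} treats well-posedness, Section~\ref{s4} proves convergence, and Section~\ref{s5} contains the examples.

Vectors are multiplied componentwise, and $[v]=\prod_l|v_l|$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, $\|\cdot\|_\infty$ for the supremum over all points, and $\|\cdot\|_{(p)}$ for the norm of $L^p(\PP)$. The constant $C$ may change from line to line. It depends on the data and on $T$, but not on $N$ or $h$. The changing exponent $K\geq1$ depends only on $d$.

\section{CBO model and its approximations}\label{s2}

\subsection{Particle system, mean-field limit and Euler scheme}

Let $W^i$ be $d$-dimensional Wiener processes. Let $J^i$ be compound Poisson processes of intensity $\lambda$, whose jumps are distributed as a vector $Z$ with i.i.d.\ centred coordinates. Let $X^i(0)$ have law $\rho_0$. All these objects are independent, and the noises are L\'evy processes for a filtration $(\mathcal F_t)$. Put
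\[
dL^i=-\beta(t)\mathbf 1\,dt+\sqrt2\sigma(t)\,dW^i+\gamma(t)\,dJ^i,\qquad
w=e^{-\alpha f},\qquad \bar X^\mu=\frac{\mu(xw)}{\mu(w)},
\]
where $\alpha>0$ and $\mathbf 1=(1,\dots,1)$. The particle system of \cite{KST} and its mean-field limit are
\begin{align}
dX_N^i(t)&=\big(X_N^i(t^-)-\bar X_N(t^-)\big)\,dL^i(t),\label{ps}\\
dX^i(t)&=\big(X^i(t^-)-\bar X(t)\big)\,dL^i(t).\label{mf}
\end{align}
Here $\bar X_N(t)$ is the weighted average $\bar X^\mu$ of the empirical measure of the particles, and $\bar X(t)$ is that of the law of $X^i(t)$.

Let $t_k=kh$ be a uniform partition of $[0,T]$, and let $\fl t=t_k$ for $t\in[t_k,t_{k+1})$. Let $L_h^i$ be defined as $L^i$, with the coefficients evaluated at $\fl t$. The Euler scheme is
\begin{equation}\label{eu}
Y_N^i(t)=Y_N^i(t_k)+\big(Y_N^i(t_k)-\bar Y_N(t_k)\big)\big(L_h^i(t)-L_h^i(t_k)\big),\qquad t\in[t_k,t_{k+1}],
\end{equation}
where $\bar Y_N(t)$ is the weighted average of the $Y^i_N(t)$. All three systems start from $X^i(0)$. For $h=0$ we set $\fl t=t$ and $Y_N^i=X_N^i$.

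\subsection{Controlled particles}

For an adapted process $c$, let $X^{i,c}$ solve \eqref{mf} with $c$ in place of $\bar X$. Let $Y^{i,c}$ be given by \eqref{eu} with $c(t_k)$ in place of $\bar Y_N(t_k)$. We call $c$ a \emph{control}, and omit $i$ when it is irrelevant. These equations are linear. In particular, for deterministic $c$,
\begin{equation}\label{affine}
X^c(t)=\Phi(t)X(0)+\Psi^c(t),
\end{equation}
where $(\Phi,\Psi^c)$ is independent of $X(0)$ and $\Phi$ is the componentwise stochastic exponential of $L$. The scheme $Y^c$ has a representation of the same form.

\section{Well-posedness results}\label{s3}

\subsection{Assumptions and moment bounds}

\begin{assumption}\label{A1}
The function $f$ is Borel, and $K_f^{-1}|x|^\ell-K_f\le f(x)\le K_f(1+|x|^\ell)$ for some $K_f,\ell>0$. The functions $\beta,\sigma,\gamma$ are $\frac12$-H\"older on $[0,T]$, $\sigma>0$, and $\E|X(0)|^4+\E|Z|^4<\infty$.
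\end{assumption}

\begin{assumption}\label{A2}
The following hold for some $s\in[0,1]$.
\begin{itemize}
\item[(i)] If $s>0$, then $|f(x)-f(y)|\le K_f(1+|x|+|y|)^{K_f}|x-y|^s$ for all $x,y$.
\item[(ii)] If $s<1$, then $\rho_0$ has a density of bounded variation, with $\int(1+|x|^2)\,|\nabla\rho_0|(dx)<\infty$.
\item[(iii)] If $s<1$, then $\sup_{t\le T}\E\big[(1+Z_1^2)\,|1+\gamma(t)Z_1|^{s-1}\big]<\infty$.
\end{itemize}
\end{assumption}

The objectives in \cite{KST} correspond to $\ell=2$ and $s=1$. For $s=0$ nothing is required of $f$ beyond Assumption~\ref{A1}. Condition (ii) holds for Gaussian laws and for uniform laws on boxes. Condition (iii) holds for Gaussian jumps whenever $s>0$. It holds for every $s$ if $1+\gamma(t)Z_1$ is bounded away from zero, in particular if there are no jumps.

Put $F(x)=(xw(x),w(x))\in\R^{d+1}$. Then $|F(x)|\le Ce^{-|x|^\ell/C}$, and $F$ is globally $s$-H\"older. Here and below, ``$0$-H\"older'' means bounded and Borel.

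Let $R^2=2\mu(|x|^2)$. The ball of radius $R$ carries at least half of the mass of $\mu$, so $\mu(w)\ge\frac12e^{-\alpha K_f(1+R^\ell)}$. Hence $|x|w(x)\le C\mu(w)$ for $|x|\ge C(1+R)$, and
\begin{equation}\label{growth}
|\bar X^\mu|^2\le C\big(1+\mu(|x|^2)\big).
\end{equation}

We use the standard estimates for linear SDEs, which follow from the Burkholder--Davis--Gundy and Gr\"onwall inequalities. For $p=2,4$ and $h\ge0$,
\begin{equation}\label{mom}
\E\sup_{u\le t}|Y^c(u)|^p\le C+C\int_0^t\E|c(\fl u)|^p\,du .
\end{equation}
If the controls $c,c'$ have bounded second moments, then $\E|Y^c(t)-Y^c(u)|^2\le C|t-u|$ and
\begin{equation}\label{strong}
\E\sup_{u\le t}|Y^{c'}(u)-X^c(u)|^2\le Ch+C\int_0^t\E|c'(\fl u)-c(u)|^2\,du .
\end{equation}

The scheme \eqref{eu} is well defined for every Borel $f$. If $s>0$, the coefficients of \eqref{ps} are continuous and grow linearly. Thus \eqref{ps} has a weak solution, obtained by applying Skorokhod's existence theorem \cite[Ch.~IV.2]{IW} between the jump times. Our results hold for every such solution. By \eqref{growth}, \eqref{mom}, localization and Gr\"onwall's lemma,
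\begin{equation}\label{mom4}
\max_i\E\sup_{t\le T}|Y_N^i(t)|^4+\E\sup_{t\le T}|\bar Y_N(t)|^4\le C .
\end{equation}

\subsection{Well-posedness of the mean-field SDEs}

The next lemma shows that the regularity of $\rho_0$ can replace that of $f$.

\begin{lemma}\label{response}
Let Assumptions~\ref{A1} and \ref{A2} hold, let $\varphi$ be bounded and $s$-H\"older, and let $c,c'$ be deterministic controls bounded by $M$. For $h\ge0$ and $t,u\le T$,
\[
\big|\E\varphi(Y^{c'}(u))-\E\varphi(X^c(t))\big|^2\le C\Big(h+|t-u|+\int_0^u|c'(\fl v)-c(v)|^2\,dv\Big),
\]
where $C$ depends also on $M$ and $\varphi$.
\end{lemma}

\begin{proof}
For $s=1$ this follows from \eqref{strong}. Let $s<1$, and put $I(a,b)=\E\varphi(aX(0)+b)$. We claim that, for $[a]\ne0$,
\begin{equation}\label{smooth}
|I(a,b)-I(a',b')|\le C\sum_l|a_l|^{s-1}\big(|a_l-a_l'|+|b_l-b_l'|\big).
\end{equation}
By mollification we may assume that $\rho_0$ is smooth. A change of variables gives
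\[
\partial_{b_l}I=-\frac1{a_l}\int\varphi(ax+b)\,\partial_l\rho_0\,dx,\qquad
\partial_{a_l}I=-\frac1{a_l}\int\varphi(ax+b)\,\partial_l(x_l\rho_0)\,dx .
\]
Both $\partial_l\rho_0$ and $\partial_l(x_l\rho_0)$ have zero integral in $x_l$. We may therefore subtract from $\varphi(ax+b)$ its value at $x_l=0$, and both derivatives are at most $C|a_l|^{s-1}$ in modulus.

Now change the coordinates one at a time, $b_l$ before $a_l$. If $|a_l-a_l'|\le|a_l|/2$, integrate the derivative in $a_l$. Otherwise use the H\"older bound $C|a_l-a_l'|^s\le C|a_l|^{s-1}|a_l-a_l'|$. This proves \eqref{smooth}.

Write $Y^{c'}(u)=\Phi'X(0)+\Psi'$ as in \eqref{affine}. By \eqref{smooth}, it remains to bound $\E[|\Phi_l(t)|^{s-1}D_l]$, where $D_l=|\Phi_l(t)-\Phi_l'|+|\Psi_l^c(t)-\Psi_l'|$. The process $\Phi_l$ is a geometric Brownian motion $\Phi_l^0$ multiplied by the jump factors $1+\gamma(\tau_j)Z_{j,l}$. Put $\varpi(t,z)=\max(1,|1+\gamma(t)z_l|^{s-1})$. Let $\mathbb Q$ have density proportional to $\prod_{\tau_j\le T}\varpi(\tau_j,Z_j)$.

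Under $\mathbb Q$, the process $W$ is still a Wiener process. The jumps form an independent Poisson measure with intensity $\lambda\varpi(t,z)\,dt\,\PP(Z\in dz)$. By Assumption~\ref{A2}(iii), the mass and the second moment in $z_l$ of this intensity are bounded per unit time. Hence \eqref{strong} and the increment bound preceding it hold under $\mathbb Q$ for the $l$-th coordinate. Finally,
\[
\E[|\Phi_l(t)|^{s-1}D_l]\le C\,\E_{\mathbb Q}[|\Phi_l^0(t)|^{s-1}D_l]\le C(\E_{\mathbb Q}D_l^2)^{1/2},
\]
and these bounds finish the proof.
\end{proof}

\begin{theorem}\label{wp}
Under Assumptions~\ref{A1} and \ref{A2}, equation \eqref{mf} has a unique strong solution with $\sup_{t\le T}\E|X(t)|^2<\infty$. It has bounded fourth moments. The functions $m(t)=\E F(X(t))$ and $\bar X(t)$ are $\frac12$-H\"older, and the last coordinate of $m(t)$ is at least $1/C$.
\end{theorem}

\begin{proof}
Let $\mathcal Tc(t)$ be the weighted average of the law of $X^c(t)$. By \eqref{growth} and \eqref{mom}, for large $B$ the map $\mathcal T$ preserves the bound $|c(t)|^2\le Be^{Bt}$. For uniformly bounded controls, the second moments of $X^c(t)$ are bounded, so $\E w(X^c(t))\ge1/C$. Lemma~\ref{response} with $h=0$ then shows that $\mathcal Tc$ is $\frac12$-H\"older and that
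\[
|\mathcal Tc(t)-\mathcal Tc'(t)|^2\le C\int_0^t|c-c'|^2 .
\]
Picard iteration gives a fixed point. Any solution with bounded second moments has bounded $\bar X$ by \eqref{growth}, so uniqueness follows from Gr\"onwall's lemma. The other assertions follow from \eqref{mom} and Lemma~\ref{response}.
\end{proof}

\section{Convergence results}\label{s4}

In Section~\ref{s41} we prove a law of large numbers for controlled particles, with a logarithmic loss. In Section~\ref{s42} we remove this loss for controls close to $\bar X$. The main theorem follows in Section~\ref{s43}.

\subsection{A law of large numbers for controlled particles}\label{s41}

In this subsection $h>0$ is sufficiently small, Assumption~\ref{A1} holds, and for some $\theta\in(0,\frac1{2d}]$
\begin{equation}\label{theta}
\sup_{t\le T}\E|1+\gamma(t)Z_1|^{-\theta}<\infty,\quad\text{and $\rho_0$ and its marginals have densities in $L^{1/(1-\theta)}$}.
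\end{equation}
Assumption~\ref{A2} with $s<1$ implies \eqref{theta} with $\theta=(1-s)/(2d)$, by the embedding $BV(\R^d)\subset L^{d/(d-1)}$. Put
\[
\eps=N^{-1}+h,\qquad \Lambda=\log(1/h),\qquad v_*=h^{2+1/\theta}.
\]

Fix an adapted control with $|c_k|\le M$, where $c_k=c(t_k)$. Given $\mathcal F_{t_k}$, the particles $Y^i_k=Y^{i,c}(t_k)$ move independently, with transition operator
\[
P_k\psi(x)=\E_{A_k}\psi\big(c_k+A_k(x-c_k)\big),\qquad A_k=\mathbf 1+L_h(t_{k+1})-L_h(t_k).
\]
Define the random measures
\[
\mu_k=\frac1N\sum_i\delta_{Y^i_k},\qquad \rho_{k+1}=\rho_kP_k,\qquad \nu_k=\mu_k-\rho_k .
\]
Thus $\rho_k$ is the law of a fresh particle driven by the realized control.

Let $\mathcal J_k$ be the event that $J$ jumps during step $k$, and let $P_k^0$ be the transition operator conditioned on its complement. We have
\begin{equation}\label{neg}
\E\big[[A_k]^{-\theta};\mathcal J_k^c\big]\le1+Ch,\qquad
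\E\Big[\prod_l\big(|A_{k,l}|^{-\theta}+|A_{k,l}|^{1/2}\big);\mathcal J_k\Big]\le Ch .
\end{equation}
The first bound follows by Taylor expansion. For the second, condition on the number $j$ of jumps, which makes the coordinates independent. For a standard Gaussian $\zeta$ we have $\E|u+\sqrt h\zeta|^{-\theta}\le C(|u|+\sqrt h)^{-\theta}$. So the conditional expectation of $|A_{k,l}|^{-\theta}$ is at most $C$ for $j=1$, by \eqref{theta}, and at most $Ch^{-\theta/2}$ for every $j$. The probability of $j$ jumps is at most $(\lambda h)^j/j!$, and summing over $j$ gives the bound.

From \eqref{affine}, \eqref{neg} and the H\"older and Jensen inequalities,
\begin{equation}\label{dens}
\rho_k(|\psi|)\le C\|\psi\|_r,\qquad 1/\theta\le r\le\infty .
\end{equation}

For $r\in[1/\theta,\infty]$ and $\vartheta\in[\sqrt\eps,1]$, define a norm and a random seminorm by
\[
\tn\psi=\vartheta\|\psi\|_r+\frac\eps\vartheta\|\psi\|_\infty,\qquad
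\cD_k(\psi)=|\nu_k(\psi)|+\vartheta\mu_k(|\psi|).
\]
All constants below are uniform in $r$, $\vartheta$ and the control. Bernstein's inequality and \eqref{dens} give
\begin{equation}\label{init}
\|\nu_0(\psi)\|_{(\Lambda)}\le C\Lambda\tn\psi .
\end{equation}

We call a deterministic family of functions \emph{thin at level $U$} if it is covered by $h^{-C}$ balls of radius $h^2U$ in the supremum norm. This holds if its members depend on a bounded number of bounded parameters, with Lipschitz constant $h^{-C}U$. Since $(h^{-C})^{1/\Lambda}=e^C$, a thin family satisfies
\begin{equation}\label{thin}
\Big\|\sup_\psi\cD_k(\psi)\Big\|_{(\Lambda)}\le C\sup_\psi\|\cD_k(\psi)\|_{(\Lambda)}+Ch^2U .
\end{equation}
The same holds with $|\nu_k|$ in place of $\cD_k$.

The first lemma allows test functions that depend on the future.

\begin{lemma}\label{mart}
Let $u_{k_0},\dots,u_n$ be random functions bounded by a constant $U$, and put $R_k=P_ku_{k+1}-u_k$. Suppose that there are at most $h^{-C}$ sequences $(u_k^j)_{k_0<k\le n}$, bounded by $U$, such that $u^j_{k+1}$ is $\mathcal F_{t_k}$-measurable and $\min_j\max_k\|u_k-u_k^j\|_\infty\le h^2U$ a.s. Then
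\begin{equation}\label{master}
|\nu_n(u_n)|\le|\nu_{k_0}(u_{k_0})|+\sum_{k=k_0}^{n-1}\cD_k(R_k)+\frac\vartheta2\mu_n(|u_n|)+\frac{\eps U}\vartheta\,\Xi,
\qquad\|\Xi\|_{(\Lambda)}\le C\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Since $\rho_{k+1}=\rho_kP_k$,
\begin{equation}\label{tele}
\nu_n(u_n)=\nu_{k_0}(u_{k_0})+\sum_k\nu_k(R_k)+\mathcal M,\qquad
\mathcal M=\sum_k\big(\mu_{k+1}(u_{k+1})-\mu_k(P_ku_{k+1})\big).
\end{equation}
For $\xi=\pm\vartheta/(2U)$ put
\[
\mathcal E(u)=\prod_{k=k_0}^{n-1}\prod_{i=1}^N\frac{1+\xi u_{k+1}(Y^i_{k+1})}{1+\xi P_ku_{k+1}(Y^i_k)} .
\]
Each $\mathcal E(u^j)$ has mean one. By a union bound, $\|\max_j\log^+\mathcal E(u^j)\|_{(\Lambda)}\le C\Lambda$. Replacing $u$ by the nearest $u^j$ changes $N^{-1}\log\mathcal E$ by at most $Cnh^2\le Ch$. Hence $\|N^{-1}\log^+\mathcal E(u)\|_{(\Lambda)}\le C\Lambda\eps$.

The function $\phi(x)=x-\log(1+x)$ satisfies $0\le\phi(x)\le x^2$ and $|\phi'(x)|\le2|x|$ for $|x|\le\frac12$. Therefore
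\begin{align*}
N^{-1}\log\mathcal E(u)&=\xi\mathcal M-\mu_n(\phi(\xi u_n))+\mu_{k_0}(\phi(\xi u_{k_0}))+\sum_k\mu_k\big(\phi(\xi P_ku_{k+1})-\phi(\xi u_k)\big)\\
&\ge\xi\mathcal M-\xi^2U\mu_n(|u_n|)-2\xi^2U\sum_k\mu_k(|R_k|).
\end{align*}
Divide by $|\xi|$, use both signs, and substitute into \eqref{tele}.
\end{proof}

We now construct the parametrix. For $v\in(0,\infty)^d$, let $G_v$ be the centred Gaussian density with independent coordinates of standard deviations $v_l$. A scalar subscript means that all the $v_l$ are equal.

Fix $n$, and fix $v$ with $v_l\ge h^2v_*$. Define affine maps by $g_n(x)=x$ and $g_k(x)=g_{k+1}(x-\beta(t_k)h(x-c_k))$. Then $g_k(x)=B_kx+o_k$, with a deterministic scalar $B_k\in[1/C,C]$. Put $z_k=g_k(c_k)$, $a_k=\sqrt{2h}\,\sigma(t_k)/(1-\beta(t_k)h)$ and
\[
S_{k,l}(b)^2=v_l^2+\sum_{j=k}^{n-1}a_j^2(b_l-z_{j,l})^2,\qquad
H_k(x,b)=G_{S_k(b)}\big(g_k(x)-b\big).
\]
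In particular, $H_n(x,b)=G_v(x-b)$. For $k<n$, completing the square gives
\begin{equation}\label{square}
S_{k,l}(b)^2=v_l^2+V_{k,l}+(b_l-\bar z_{k,l})^2\sum_{j=k}^{n-1}a_j^2,\qquad V_{k,l}\ge0 .
\end{equation}
So $H_k$ depends on the control only through $\mathsf p_k=(o_k,\bar z_k,V_k)$, which lies in a fixed compact box. Also
\begin{equation}\label{kern}
|H_k|+h^C|\nabla_{\mathsf p_k}H_k|+h^C|\nabla_xH_k|\le C\prod_l\big(S_{k,l}(b)+|g_k(x)_l-b_l|\big)^{-1}.
\end{equation}

The quantities $o_k$, $\sum_{j\ge k}a_j^2z_j$ and $\sum_{j\ge k}a_j^2z_j^2$ are obtained from their values at $k=0$ by subtracting the terms with $j<k$. Thus $\mathsf p_k$ is a function of $\mathsf p_0,c_0,\dots,c_{k-1}$, and it is $h^{-C}$-Lipschitz in $\mathsf p_0$. Let $\mathsf p_0$ run over a net of mesh a large power of $h$, and project the resulting $\mathsf p_k$ onto the box. By \eqref{kern}, this gives the sequences $u^j$ required in Lemma~\ref{mart} for the two choices used below, namely $u_k=H_k(\cdot,b)$ and $u_k=\int H_k(\cdot,b)\varphi(b)\,db$.

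For the same reason, as the control ranges over all deterministic sequences bounded by $M$, the functions $u_k$ and $R_k$ form thin families. This remains true after dividing them by a number in $[h^2,C]$.

Call $\chi:\R\to\R$ a \emph{symbol} if $|\chi^{(i)}(\zeta)|\le C(1+|\zeta|)^{-1-i}$ for $i=0,1,2$.

\begin{lemma}\label{param}
Let $\omega_{k,l}(b)=a_k|b_l-z_{k,l}|/S_{k,l}(b)$ and $\zeta_l=(g_k(x)_l-b_l)/S_{k,l}(b)$. There are symbols $\chi_{lj}$, depending on $a_k$ and $b$ and on the control but with uniform constants, such that
\begin{equation}\label{rem}
P_k^0H_{k+1}(\cdot,b)(x)-H_k(x,b)=\sum_l\frac{a_k\omega_{k,l}+a_k^2}{[S_k]}\prod_j\chi_{lj}(\zeta_j).
\end{equation}
Moreover,
\begin{equation}\label{pot}
\sum_{k<n}\frac{v_l\,\omega_{k,l}(b)^2}{S_{k,l}(b)}\le2,\qquad\text{and}\qquad
\sum_{k<n}\sup_b\omega_{k,l}(b)^2\le C\Lambda\quad\text{if }v_l\le1 .
\end{equation}
\end{lemma}

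\begin{proof}
Let $\Gamma(q,\zeta)=(2\pi q)^{-1/2}e^{-\zeta^2/(2q)}$ and $y=g_k(x)$. In a step without jumps, the image under $g_{k+1}$ of the new position is Gaussian, with mean $y$ and coordinate variances $a_k^2(y_l-z_{k,l})^2$. Since
\[
S_{k+1,l}^2+a_k^2(y_l-z_{k,l})^2=S_{k,l}^2\big(1\pm2a_k\omega_{k,l}\zeta_l+a_k^2\zeta_l^2\big),
\]
where $\pm$ is the sign of $b_l-z_{k,l}$, we obtain
\[
P_k^0H_{k+1}=[S_k]^{-1}\prod_l\Gamma\big(1\pm2a_k\omega_{k,l}\zeta_l+a_k^2\zeta_l^2,\zeta_l\big),\qquad
H_k=[S_k]^{-1}\prod_l\Gamma(1,\zeta_l).
\]

Drop the indices, and put $q_t(\zeta)=1+t(\pm2a\omega\zeta+a^2\zeta^2)$ for $t\in[0,1]$. As $\omega<1$ and $a\le\frac12$, we have $q_t>0$ and $\sqrt{q_t}+|\zeta|\ge(1+|\zeta|)/C$. Also $|q_t'|\le C(1+|\zeta|)$ and $|q_t''|\le C$. By homogeneity, $|\partial_q^i\partial_\zeta^j\Gamma|\le C(\sqrt q+|\zeta|)^{-1-2i-j}$. It follows that $\Gamma(q_t(\zeta),\zeta)$ is a symbol, and that
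\[
\Gamma(q_1,\zeta)-\Gamma(1,\zeta)=(\pm2a\omega\zeta+a^2\zeta^2)\int_0^1\partial_q\Gamma(q_t,\zeta)\,dt
\]
is $a\omega+a^2$ times a symbol. Telescoping the product gives \eqref{rem}.

The first sum in \eqref{pot} equals $v_l\sum_k(S_{k,l}^2-S_{k+1,l}^2)S_{k,l}^{-3}$, which is at most $v_l\int_{v_l^2}^\infty q^{-3/2}dq=2$.

For the second, write $S_{k,l}(b)^2=(b_l,1)\Sigma_k(b_l,1)^\top$, where
\[
\Sigma_k=\operatorname{diag}(0,v_l^2)+\sum_{j\ge k}a_j^2e_je_j^\top,\qquad e_j=(1,-z_{j,l})^\top .
\]
For $k\le n-2$, the Cauchy--Schwarz inequality and the matrix determinant lemma give
\[
\sup_b\omega_{k,l}^2\le a_k^2e_k^\top\Sigma_k^{-1}e_k=1-\frac{\det\Sigma_{k+1}}{\det\Sigma_k}\le\log\frac{\det\Sigma_k}{\det\Sigma_{k+1}} .
\]
The sum telescopes. We have $\det\Sigma_0\le C$ and $\det\Sigma_{n-1}=a_{n-1}^2v_l^2\ge h^C$, and the term $k=n-1$ is at most one.
\end{proof}

Jumps are included through the identity
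\begin{equation}\label{jump}
R_k=e^{-\lambda h}(P_k^0u_{k+1}-u_k)-(1-e^{-\lambda h})u_k+\E_{A_k}\big[u_{k+1}(c_k+A_k(\cdot-c_k));\mathcal J_k\big].
\end{equation}

We first treat Gaussian test functions. For them we can use the first bound in \eqref{pot}, which has no logarithm, so Gr\"onwall's lemma applies on the whole time interval.

\begin{lemma}\label{gauss}
For all $n$, $b\in\R^d$ and $v\in(0,\infty)^d$,
\[
\|\nu_n(G_v(\cdot-b))\|_{(\Lambda)}\le C\Lambda\,\cW(v),\qquad
\cW(v):=\frac{\vartheta[v]^{1/r}+\eps/\vartheta}{[v]}\prod_l\Big(1+\frac{v_*}{v_l}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $E_k=\sup_{b,v}\|\nu_k(G_v(\cdot-b))\|_{(\Lambda)}/\cW(v)$, which is finite. Since $\tn{G_v}\le C\cW(v)$, \eqref{init} gives $E_0\le C\Lambda$. If some $v_l<h^2v_*$, then $\cW(v)\ge\|G_v\|_\infty$ and the ratio defining $E_k$ is at most $2$. So assume $v_l\ge h^2v_*$ for all $l$.

Let $\|\psi\|_*$ be the infimum of $\int\cW(v')\,|\mathfrak m|(db',dv')$ over all representations $\psi=\int G_{v'}(\cdot-b')\,\mathfrak m(db',dv')$. By \eqref{dens} and Minkowski's inequality,
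\begin{equation}\label{atom}
\|\cD_k(\psi)\|_{(\Lambda)}\le C(1+E_k)\|\psi\|_* .
\end{equation}
Under a change of scale,
\begin{equation}\label{scale}
\cW(tv)\le\cW(v)\prod_lw_0(t_l),\qquad w_0(t)=\max(t^{-3/2},t^{\theta-1}).
\end{equation}

Every symbol has a representation $\chi=\int G_t(\cdot-b')\,\mathfrak m(db',dt)$ with $\int w_0(t)\,|\mathfrak m|\le C$. Indeed, a dyadic partition of unity gives $\chi=\sum_{j\ge0}\chi_j$ with $\|\chi_j\|_1+4^j\|\chi_j''\|_1\le C$. The formula
\[
\chi_j=G_{2^j}*\chi_j-\int_0^{2^j}t\,G_t*\chi_j''\,dt
\]
represents $\chi_j$ at cost at most $C2^{j(\theta-1)}$, which is summable.

Take $u_k=H_k(\cdot,b)$. By \eqref{scale}, $\cW(S_k)\le\cW(v)(v_l/S_{k,l})^{1/2}$ for each $l$. This controls the $\|\cdot\|_*$-norm of each term in \eqref{rem}. The map $x\mapsto c_k+A_k(x-c_k)$ turns a Gaussian of scale $S$ into $[A_k]^{-1}$ times a Gaussian of scale $S/|A_k|$. This multiplies its cost by at most $\prod_l\max(|A_{k,l}|^{1/2},|A_{k,l}|^{-\theta})$. Hence \eqref{neg}, \eqref{jump} and \eqref{pot} give, for every control,
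\[
\|R_k\|_*\le C\cW(v)\sqrt h\,\varrho_k,\qquad
\varrho_k=\sqrt h+\sum_l\omega_{k,l}\Big(\frac{v_l}{S_{k,l}}\Big)^{1/2},\qquad\sum_k\varrho_k^2\le C .
\]

Let $\cD_k^*$ be the supremum of $\cD_k(R_k/(\sqrt h\varrho_k))$ over all deterministic controls. The family is thin at level $U=C/[v]$, so \eqref{thin} and \eqref{atom} give $\|\cD_k^*\|_{(\Lambda)}\le C(1+E_k)\cW(v)$. For the actual control, the Cauchy--Schwarz and Minkowski inequalities now yield
\begin{equation}\label{cs}
\Big\|\sum_k\cD_k(R_k)\Big\|_{(\Lambda)}\le\Big\|\Big(\sum_k\varrho_k^2\Big)^{1/2}\Big(\sum_kh\,{\cD_k^*}^2\Big)^{1/2}\Big\|_{(\Lambda)}
\le C\cW(v)\Big(\sum_{k<n}h(1+E_k)^2\Big)^{1/2}.
\end{equation}

Apply Lemma~\ref{mart} with $k_0=0$. By \eqref{init} and \eqref{thin}, the first and last terms in \eqref{master} have norm at most $C\Lambda\cW(v)$. As $u_n\ge0$, the third term is at most $C\cW(v)+\frac12|\nu_n(u_n)|$. Thus $E_n^2\le C\Lambda^2+C\sum_{k<n}hE_k^2$, and Gr\"onwall's lemma completes the proof.
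\end{proof}

\begin{proposition}\label{lln}
For $r\in[1/\theta,\Lambda]$, every $n$ and every Borel function $\varphi$,
\[
\|\nu_n(\varphi)\|_{(\Lambda)}\le C\Lambda^K\Big(\vartheta\|\varphi\|_r+\frac\eps\vartheta\|\varphi\|_\infty\Big).
\]
\end{proposition}

\begin{proof}
Let $E$ be the supremum of $\|\nu_n(\varphi)\|_{(\Lambda)}$ over all $n$ and all $\varphi$ with $\tn\varphi\le1$. It is finite, and by \eqref{dens},
\begin{equation}\label{DE}
\|\cD_k(\psi)\|_{(\Lambda)}\le(C+2E)\tn\psi .
\end{equation}
The case $n=0$ is \eqref{init}. Fix $n\ge1$ and $\varphi$ with $\tn\varphi\le1$. Put $\delta=\Lambda^{-2d-2}$, which exceeds $h$, and $k_0=(n-\lceil\delta/h\rceil)^+$. We apply Lemma~\ref{mart} with
\[
u_n=\varphi,\qquad u_k=\int H_k(\cdot,b)\varphi(b)\,db\quad(k_0\le k<n),\qquad v=v_*\mathbf 1 .
\]

\emph{Step 1: smoothing the terminal function.} Given the jumps, the $l$-th coordinate after one step from $x$ is Gaussian with standard deviation $\sqrt{2h}\,\sigma|x_l-c_{n-1,l}|$. Comparing this law in total variation with its convolution by a Gaussian of scale $v'$ gives
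\begin{equation}\label{tv}
|P_{n-1}(\varphi-G_{v'}*\varphi)(x)|\le C\|\varphi\|_\infty\sum_l\min\Big(1,\frac{v'}{\sqrt h\,|x_l-c_{n-1,l}|}\Big).
\end{equation}
For $v'=v_*$, the minimum is at most $h$ outside the slab $|x_l-c_{n-1,l}|\le h^{1/\theta}$.

The $l$-th coordinates form a controlled system of the same type in dimension one. Dominate the indicator of the slab by $Ch^{1/\theta}G_{h^{1/\theta}}(x_l-c_{n-1,l})$. Apply \eqref{dens} and Lemma~\ref{gauss} to this system with $\vartheta=1$ and $r=1/\theta$, and use \eqref{thin} for the random centre. The $(\mu_{n-1}+\rho_{n-1})$-mass of the slab then has $L^\Lambda(\PP)$-norm at most $C\Lambda\eps$. Therefore
\begin{equation}\label{last}
\big\|\cD_{n-1}\big(P_{n-1}(\varphi-G_{v_*}*\varphi)\big)\big\|_{(\Lambda)}\le C\Lambda\eps\|\varphi\|_\infty\le C\Lambda .
\end{equation}
From now on, $R_{n-1}$ is computed with $G_{v_*}*\varphi$ in place of $\varphi$.

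\emph{Step 2: the remainders.} By \eqref{square}, the right side of \eqref{kern} is at most $C\mathcal K(g_k(x),b)$, where
\[
\mathcal K(y,b)=\prod_l\big(v_*+\sqrt h\,|b_l-\bar z_{k,l}|+|y_l-b_l|\big)^{-1}.
\]
The same bound holds for $[S_k]^{-1}\prod_j|\chi_{lj}(\zeta_j)|$ in \eqref{rem}.

In one dimension, translate $\bar z_k$ to zero and substitute $b=yt$. Minkowski's inequality bounds the norm of the integral operator $\mathcal K$ on $L^r$ by
\[
\int_\R\frac{|t|^{-1/r}\,dt}{\sqrt h|t|+|1-t|}\le C(r+\Lambda)\le C\Lambda .
\]
H\"older's inequality and $v_*^{-1/\Lambda}\le C$ bound its norm from $L^\Lambda$ to $L^\infty$ by $C\Lambda$. In dimension $d$ both bounds become $C\Lambda^d$. Since $\eps/\vartheta\le\vartheta$,
\begin{equation}\label{interp}
\frac\eps\vartheta\|\varphi\|_\Lambda\le\frac\eps\vartheta\big(\|\varphi\|_r+\|\varphi\|_\infty\big)\le\tn\varphi .
\end{equation}
Thus $\tn{u_k}\le C\Lambda^d$, and we may take $U=C\Lambda^d\vartheta/\eps$.

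By \eqref{neg}, the last term of \eqref{jump} has norm at most $Ch\Lambda^d$. Lemma~\ref{param} now gives
\begin{equation}\label{Rk}
\tn{R_k}\le C\Lambda^d\sqrt h\,\varrho_k,\qquad\varrho_k=\sqrt h+\sum_l\sup_b\omega_{k,l}(b),\qquad\sum_k\varrho_k^2\le C\Lambda .
\end{equation}
Argue as in \eqref{cs}, using \eqref{DE} and $(n-k_0)h\le2\delta$. For small $h$ we obtain
\[
\Big\|\sum_{k=k_0}^{n-1}\cD_k(R_k)\Big\|_{(\Lambda)}\le C\Lambda^{d+1/2}\sqrt\delta\,(1+E)\le\frac{1+E}4 .
\]

\emph{Step 3: the initial term.} If $k_0=0$, then \eqref{init} and \eqref{thin} give $\|\nu_0(u_0)\|_{(\Lambda)}\le C\Lambda^{d+1}$. If $k_0>0$, then by \eqref{square},
\[
S_{k_0,l}(b)\ge\big(v_*+\sqrt\delta\,|b_l-\bar z_{k_0,l}|\big)/C .
\]
Fix a deterministic value of $\mathsf p_{k_0}$, and apply Lemma~\ref{gauss} with $1/r$ replaced by $1/r-1/\Lambda$. This gives
\[
\|\nu_{k_0}(u_{k_0})\|_{(\Lambda)}\le C\Lambda\int|\varphi(b)|\Big(\vartheta[S_{k_0}(b)]^{-1+\frac1r-\frac1\Lambda}+\frac\eps\vartheta[S_{k_0}(b)]^{-1}\Big)db .
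\]
Apply H\"older's inequality with $\|\varphi\|_r$ in the first term and with $\|\varphi\|_\Lambda$ in the second. The resulting one-dimensional integrals are $\int S_{k_0,l}^{-1-e}\,db_l$ with $1/\Lambda\le e\le2/\Lambda$, and each is at most $C\Lambda\delta^{-1/2}$. By \eqref{interp}, the right side is at most $C\Lambda^K$. By \eqref{thin}, this bound extends to the random value of $\mathsf p_{k_0}$.

Finally, the third term in \eqref{master} has norm at most $C+E/2$, and the last has norm at most $C\Lambda^{d+1}$. Altogether, $E\le C\Lambda^K+\frac34E$.
\end{proof}

\subsection{Removing the logarithmic factor}\label{s42}

\begin{proposition}\label{nolog}
Let Assumptions~\ref{A1} and \ref{A2} hold with $s<1$. There is $\kappa>0$ with the following property. Suppose that $\eps$ is sufficiently small, $\Lambda\le N^\kappa$, and $|c_k-\bar X(t_k)|\le C\eps^{2/5}$ for all $k$. Then $\|\nu_n(F)\|_{(2)}\le C\sqrt\eps$ for all $n$.
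\end{proposition}

\begin{proof}
Note that $\Lambda\le C\eps^{-\kappa}$. Let $n\ge1$, let $\varphi$ be a coordinate of $F$, and put $D=\eps^{1/60}$. Let $\varphi_1$ equal $\varphi$ on the set where $|b_l-\bar X_l(t_n)|\ge D$ for all $l$, and zero elsewhere.

We have $\|\varphi-\varphi_1\|_{1/\theta}\le CD^\theta$. Proposition~\ref{lln} with $r=1/\theta$ and $\vartheta=\sqrt\eps D^{-\theta/2}$ gives
\begin{equation}\label{zone}
\|\nu_n(\varphi-\varphi_1)\|_{(2)}\le C\Lambda^KD^{\theta/2}\sqrt\eps .
\end{equation}
Put $u_n=G_{v_*}*\varphi_1$. Conditional independence in the last step and the first inequality in \eqref{last} give
\[
\|\nu_n(\varphi_1-u_n)\|_{(2)}\le CN^{-1/2}+C\Lambda\eps\le C\sqrt\eps .
\]
It remains to estimate $\nu_n(u_n)$.

We use \emph{deterministic} functions $u_k$. Let $\bar P_k$ and $\bar H_k$ correspond to the control $\bar X(t_k)$ and the scale $v=D^2\sqrt h$. Put $\delta=D^3$, $k_0=(n-\lceil\delta/h\rceil)^+$ and
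\[
u_k=\int\bar H_k(\cdot,b)\varphi_1(b)\,db\quad(k_0\le k<n),\qquad u_k=\bar P_ku_{k+1}\quad(k<k_0).
\]
Let $\tilde u_n=G_v*\varphi_1$, and let $\tilde u_k=u_k$ for $k<n$. Then $R_k=P_ku_{k+1}-u_k$ is the sum of three terms:
\[
R_k=(\bar P_k\tilde u_{k+1}-u_k)+P_k(u_{k+1}-\tilde u_{k+1})+(P_k-\bar P_k)\tilde u_{k+1}.
\]

The first term vanishes for $k<k_0$. For $k\ge k_0$, the argument for \eqref{Rk} shows that its supremum norms sum to at most $C\Lambda^K\sqrt\delta$.

The second term occurs only for $k=n-1$, and it is at most $CD$ in modulus. If $|x_l-c_{n-1,l}|\ge D/4$ for all $l$, this follows from \eqref{tv}. Otherwise, for some $l$, the $l$-th coordinate after the step is within $D/2$ of $\bar X_l(t_n)$ with probability at least $1-Ch$. At such points both $u_n$ and $\tilde u_n$ are $O(h)$.

For the third term, Taylor's formula and $|\E(A_k-\mathbf 1)|+\E|A_k-\mathbf 1|^2\le Ch$ give
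\[
|(P_k-\bar P_k)u(x)|\le Ch\,\eps^{2/5}\big(\|\nabla u\|_\infty+(1+|x|)\|\nabla^2u\|_\infty\big).
\]
For $k\ge k_0$, the H\"older continuity of $\bar X$ gives $|z_k-\bar X(t_n)|\le C\sqrt\delta\le D/2$. So $S_{k,l}(b)^2\ge D^4(t_n-t_k+h)/C$ wherever $\varphi_1(b)\ne0$. Differentiating the kernel, we get
\[
\|\nabla^j\tilde u_k\|_\infty\le C\Lambda^K\big(D^4(t_n-t_k+h)\big)^{-j/2},\qquad j=1,2 .
\]
For $k<k_0$ we have $u_k(x)=\E u_{k_0}(\Phi'x+\Psi')$ with $\E|\Phi'|^2\le C$. Hence $\|\nabla^ju_k\|_\infty\le C\Lambda^K(D^4\delta)^{-j/2}$. In total,
\[
\sum_kh\big(\|\nabla\tilde u_{k+1}\|_\infty+\|\nabla^2\tilde u_{k+1}\|_\infty\big)\le C\Lambda^KD^{-7}.
\]

Since $\eps^{2/5-1/4}D^{-7}=D^2$, there are deterministic numbers $\eta_k\ge h^2$ such that
\begin{equation}\label{eta}
|R_k(x)|\le\eta_k(1+\eps^{1/4}|x|),\qquad\sum_k\eta_k\le C\Lambda^KD .
\end{equation}

Split $R_k$ at $|x|=\eps^{-1/4}$. The inner part, divided by $\eta_k$, depends on chance only through $c_k$. It ranges over a thin family of functions whose $L^\Lambda$ and supremum norms are at most $C$. Apply \eqref{thin} and Proposition~\ref{lln} to it, with $r=\Lambda$ and $\vartheta=\sqrt\eps$. The square of the outer part is at most $4\eta_k^2\eps|x|^4$, and \eqref{mom} applies. Therefore
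\[
\sum_k\|\nu_k(R_k)\|_{(2)}\le C\Lambda^KD\sqrt\eps .
\]

Now use \eqref{tele} from time $0$. The sum $\nu_0(u_0)+\mathcal M$ equals $N^{-1}\sum_i\mathcal M^i$, where
\[
\mathcal M^i=u_n(Y_n^i)-\rho_0(u_0)-\sum_kR_k(Y_k^i).
\]
Each $\mathcal M^i$ is the final value of a centred martingale, and the $\mathcal M^i$ are pairwise orthogonal. By \eqref{eta},
\[
\|\mathcal M^i\|_{(2)}\le\Big\|u_n(Y^i_n)-\sum_kR_k(Y_k^i)\Big\|_{(2)}\le C+C\Lambda^KD .
\]
Together with \eqref{zone}, this gives $\|\nu_n(\varphi)\|_{(2)}\le C\sqrt\eps\,(1+\Lambda^KD^{\theta/2})$. Take $\kappa=\theta/(120K)$, with $K$ at least as large as in Proposition~\ref{lln}.
\end{proof}

\subsection{Convergence to the mean-field SDEs}\label{s43}

\begin{theorem}\label{main}
Let Assumptions~\ref{A1} and \ref{A2} hold. There are constants $C,\kappa>0$ such that
\begin{equation}\label{rate}
\max_{i\le N}\E\sup_{t\le T}|Y_N^i(t)-X^i(t)|^2+\sup_{t\le T}\E|\bar Y_N(\fl t)-\bar X(t)|^2\le C\Big(\frac1N+h\Big)
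\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $s>0$, $N\ge1$ and $h\ge0$, where for $h=0$ the process $Y_N=X_N$ is any solution of \eqref{ps};
\item[(b)] $s=0$, $N\geq1$ and $h\ge\exp(-N^\kappa)$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{mom4}, we may assume that $N^{-1}+h$ is small. Put
\[
m_N(t)=\frac1N\sum_iF(Y_N^i(t)),\qquad\Delta(t)=|m_N(t)-m(t)|,\qquad Q(y,z)=y/z .
\]
Then $\bar Y_N=Q(m_N)$ and $\bar X=Q(m)$. By Theorem~\ref{wp}, $Q$ is Lipschitz on a fixed neighbourhood of the curve $m$.

\emph{The case $s=1$.} Put $\Theta=N^{-1}\sum_i|X^i(t)|^2-\E|X(t)|^2$. Use the Lipschitz property of $Q$ when $\Delta(t)$ is small, and \eqref{growth} otherwise. In both cases,
\[
|\bar Y_N(t)-\bar X(t)|^2\le C\Big(\Delta(t)^2+\Theta^2+\frac1N\sum_i|Y_N^i(t)-X^i(t)|^2\Big).
\]
The $X^i$ are i.i.d.\ with bounded fourth moments, and $F$ is Lipschitz. So the expectation of the right side is at most $C/N+C\max_i\E|Y_N^i(t)-X^i(t)|^2$. Now \eqref{strong} and Gr\"onwall's lemma give \eqref{rate}.

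\emph{The case $s<1$: a clipped control.} Take $\kappa$ from Proposition~\ref{nolog}. There are two regimes.
\begin{itemize}
\item If $h\ge\exp(-N^\kappa)$, put $h'=h$ and let $\mathbb T$ be the grid.
\item Otherwise $s>0$. Put $h'=T/\lceil N^{q}\rceil$, with a large constant $q$, and $\mathbb T=[0,T]$. For large $N$ we have $h\le h'$ and $\log(1/h')\le N^\kappa$.
\end{itemize}
From now on $t_k$, $\eps$, $\Lambda$, $\mu_k$, $\rho_k$ and $\nu_k$ refer to the step $h'$. Let $\Pi$ be the projection onto the ball of radius $\eps^{2/5}$ about the origin, and define
\[
c(t)=Q\big(m(t)+\Pi(m_N(t)-m(t))\big),\qquad\tau=\inf\{t\in\mathbb T:\Delta(t)>\eps^{2/5}\}.
\]
The control $c$ is adapted, and $|c(t)-\bar X(t)|\le C\min(\Delta(t),\eps^{2/5})$. It equals $\bar Y_N(t)$ for $t\in\mathbb T$ with $t<\tau$. Hence $Y_N^i=Y^{i,c}$ on $[0,\tau]$.

Let $\hat Y^i$ be the scheme with step $h'$ and control $c$, so that $\mu_k$ is the empirical measure of the $\hat Y^i(t_k)$. We claim that there is an event $\cG$ with $\PP(\cG^c)\le C\eps^2$ on which
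\begin{equation}\label{good}
\max_k|\nu_k(F)|\le\eps^{9/20},\qquad
|m_N(t)-\mu_k(F)|\le\frac CN\quad\text{for }t\in\mathbb T\cap[t_k,t_{k+1}),\ t\le\tau .
\end{equation}
By Proposition~\ref{lln} with $\vartheta=\sqrt\eps$ and Markov's inequality, the first bound fails with probability at most
\[
(1+T/h')\,(C\Lambda^K\eps^{1/20})^\Lambda\le C{h'}^2 .
\]
In the first regime, the second bound is trivial because $m_N(t_k)=\mu_k(F)$ for $t_k\le\tau$.

In the second regime, the H\"older continuity of $F$ gives $\E|c(t)-c(u)|^2\le C|t-u|^s$. Comparing both schemes with $X^{i,c}$ by \eqref{strong}, we get $\E\sup_t|Y^{i,c}-\hat Y^i|^2\le C{h'}^s$. For large $q$, each of the following statements holds with probability at least $1-CN^{-2}$.
\begin{itemize}
\item For all $i$, $\sup_t|Y^{i,c}-\hat Y^i|\le N^{-1/s}$. The failure probability is at most $CN^{1+2/s}{h'}^s$.
\item In each step of length $h'$, at most one particle jumps. The failure probability is at most $CN^2h'$.
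\item In each step, every $\hat Y^i$ that does not jump moves by at most $N^{-1/s}$. By fourth moments, the failure probability is at most $CN^{1+4/s}h'$.
\end{itemize}
Since $F$ is bounded and $s$-H\"older, these statements imply the second bound in \eqref{good}.

\emph{The case $s<1$: closing the estimate.} Apply Lemma~\ref{response} to the realized control in order to compare $\rho_k(F)$ with $m(t)$. On $\cG$, for $t$ as in \eqref{good}, this gives
\begin{equation}\label{close}
\Delta(t)^2\le C|\nu_k(F)|^2+C\eps+C\sum_{j<k}h'\Delta(t_j)^2 .
\end{equation}
By Gr\"onwall's lemma, $\Delta(t)\le C\eps^{9/20}<\eps^{2/5}$ for all $t\in\mathbb T$ with $t\le\tau$. Since $\Delta$ is right-continuous, this forces $\tau=\infty$ on $\cG$.

So \eqref{close} holds on $\cG$ for all $t\in\mathbb T$. Take expectations over $\cG$, and use Proposition~\ref{nolog} and Gr\"onwall's lemma again. We obtain $\E[\Delta(t)^2;\cG]\le C\eps$, and therefore $\E[|\bar Y_N(t)-\bar X(t)|^2;\cG]\le C\eps$. By \eqref{mom4} and the Cauchy--Schwarz inequality, the contribution of $\cG^c$ is at most $C\PP(\cG^c)^{1/2}\le C\eps$.

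Since $\eps\le C(N^{-1}+h)$ and $\bar X$ is $\frac12$-H\"older, this bounds the second term in \eqref{rate}. The first term is then bounded by \eqref{strong}.
\end{proof}

\section{Examples}\label{s5}

The rate cannot be improved even for smooth objectives.

\begin{proposition}
Let Assumptions~\ref{A1} and \ref{A2} hold with $s=1$. Let $\beta,\sigma,\gamma$ be constant, and let $\rho_0$ not be a point mass. Then, for small $h$,
\[
\mathfrak e:=\sup_{t\le T}\E|Y_N^1(t)-X^1(t)|^2\ge(N^{-1}+h)/C .
\]
\end{proposition}

\begin{proof}
We have $Y_N^1-X^1=\int e\,dL^1$, where $e(t)=Y_N^1(\fl t)-\bar Y_N(\fl t)-X^1(t^-)+\bar X(t)$. On a short fixed interval $[0,T_0]$ the martingale part dominates the drift, so $\int_0^{T_0}\E|e|^2\le C\mathfrak e$.

For small $T_0$, the variance of $X^1(t)$ is bounded below on $[0,T_0]$. Hence
\[
\E|e(t)|^2\ge\E\big|X^1(t)-\E(X^1(t)\mid\mathcal F_{\fl t})\big|^2\ge(t-\fl t)/C,
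\]
which gives $h\le C\mathfrak e$. It follows that $\int_0^{T_0}\E|\bar Y_N(\fl t)-\bar X(\fl t)|^2dt\le C\mathfrak e$.

The function $\varphi_t(x)=(x-\bar X(t))w(x)$ is Lipschitz. The variable $\varphi_t(X(t))$ is centred, with variance at least $1/C$ for $t\le T_0$. Also $|N^{-1}\sum_i\varphi_t(Y_N^i(t))|\le C|\bar Y_N(t)-\bar X(t)|$. Therefore
\[
\frac1{CN}\le\E\Big|\frac1N\sum_i\varphi_t(X^i(t))\Big|^2\le C\E|\bar Y_N(t)-\bar X(t)|^2+C\mathfrak e .
\]
Evaluate this at $\fl t$ and integrate over $[0,T_0]$.
\end{proof}

We turn to the additional hypotheses. Let $d=2$, $\alpha=\beta=\sigma=\lambda=1$, $0<s<1$ and $0<p<1-s$. Define $f$ by
\[
e^{-f(x)}=e^{-|x|^2}+g(x_1)\chi(x_2),\qquad g(x_1)=(1-|x_1|^s)^+ .
\]
Here $\chi\ge0$ is smooth, non-zero, supported in $[\frac12,1]$, and so small that $\bar X_2(0)<\frac14$. Let $X(0)=(\xi U_1,U_2)$, where $\xi,U_1,U_2$ are independent and $U_1,U_2$ are uniform on $[-1,1]$. Consider two cases:
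\begin{itemize}
\item[(A)] $\xi=1$, $\gamma=1$, and $1+Z_1$ has density proportional to $u^{p-1}$ on $(0,1+1/p)$;
\item[(B)] $\gamma=0$, and $\PP(\xi\le u)=u^p$ for $u\in[0,1]$.
\end{itemize}
In case (A), only Assumption~\ref{A2}(iii) fails, and $1+Z_1$ has negative moments of every order below $p$. In case (B), only Assumption~\ref{A2}(ii) fails, although $\rho_0$ has a density.

\begin{proposition}\label{counter}
In each of these cases, the conclusions of Theorems~\ref{wp} and \ref{main} cannot both hold. The failure already occurs with $h$ polynomial in $1/N$.
\end{proposition}

\begin{proof}
Suppose that both hold. By uniqueness and symmetry, $\bar X_1\equiv0$. Fix $t=T/j$ with a large integer $j$, and take $h=t/n$ with $n=\lceil N^{2/s}\rceil$. Condition \eqref{theta} holds for $\theta<\min(p,1/4)$, so Proposition~\ref{lln} is available.

\emph{A lower bound for the control.} By \eqref{rate} and \eqref{strong}, $\E|Y_N^i(u)-X^i(u)|^2\le Ct/N$ for $u\le t$, with $C$ independent of $t$. The function $x_1w(x)$ is bounded and Lipschitz. The variables $X_1^i(u)w(X^i(u))$ are i.i.d.\ and centred, with variance bounded below. So, for small $t$, the Paley--Zygmund inequality gives $\eta>0$ such that
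\[
\PP\big(|\bar Y_{N,1}(u)|\ge\eta N^{-1/2}\big)\ge\eta,\qquad u\le t .
\]
Consequently, $I:=\int_{t/2}^t|\bar Y_{N,1}(\fl u)|^2du\ge1/(CN)$ with probability at least $\eta/2$. Let $c$ be $\bar Y_N(\fl\cdot)$ truncated at a level $M$. By \eqref{mom4}, we can choose $M$ so that truncation occurs with probability at most $\eta/4$. We work on the event that it does not occur.

\emph{An upper bound for the response.} Put $\varphi(x)=(x_2-\bar X_2(t))w(x)$, so that $\E\varphi(X(t))=0$. By \eqref{rate}, $\mu_n(\varphi)=O_\PP(N^{-1/2})$. By Proposition~\ref{lln}, $\rho_n(\varphi)=O_\PP(\Lambda^KN^{-1/2})$.

Freeze $c$, and let $\E'$ denote expectation over a fresh initial value and fresh noise. By \eqref{strong},
\[
\rho_n(\varphi)=\E'\varphi(X^c(t))+O(1/N),\qquad\E'|X^c(t)-X(t)|^2=O_\PP(1/N).
\]
The function $\varphi$ is the sum of a Lipschitz function and $g(x_1)\tilde\chi(x_2)$, where $\tilde\chi=(\cdot-\bar X_2(t))\chi$ is non-negative and Lipschitz. It follows that
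\begin{equation}\label{resp}
\mathcal R:=\E'\big[\big(g(X_1(t))-g(X_1^c(t))\big)\tilde\chi(X_2(t))\big]=O_\PP(\Lambda^KN^{-1/2}).
\end{equation}

\emph{A lower bound for the response.} By \eqref{affine}, $X_1(t)=aU_1$ and $X_1^c(t)=aU_1+\Psi(t)$, where $a=\Phi_1(t)\xi$ and $\Psi=\Psi_1^c$. The function $g$ is even and non-increasing in $|x_1|$. So the average over $U_1$ of the difference in \eqref{resp} is non-negative. It is at least $b^s/C$ if $4|a|\le b\le\min(|\Psi(t)|,\frac12)$.

Restrict to the event that $J$ jumps exactly once in $[0,t]$, and that this happens before $t/2$. Given the jump time, the two coordinates are independent. In both cases, $|\Phi_1(t/2)\xi|\le y$ with conditional probability at least $y^p/C$, for $y\le1$. For small $t$, the expectation of $\tilde\chi(X_2(t))$ on this event is positive and does not depend on $N$. Indeed, $(\Phi_2(t),\Psi_2^{\bar X}(t))$ is close to $(1,0)$ with positive probability.

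Condition also on the past up to $t/2$. On $[t/2,t]$ we have $d\Psi=(\Psi-c_1)(-du+\sqrt2\,dW_1)$, where $c_1$ is the first coordinate of $c$. The conditional mean $y(u)$ of $\Psi(u)$ satisfies $y'=c_1-y$, and the conditional variance has derivative $2(y-c_1)^2$. Hence the conditional second moment of $\Psi(t)$ is
\[
y(t)^2+2\int_{t/2}^t(y-c_1)^2\ge\big(\Psi(t/2)^2+I\big)/C .
\]
Its conditional fourth moment is at most $C(\Psi(t/2)^2+I)^2$. By the Paley--Zygmund and Markov inequalities, with conditional probability at least $1/C$ we have both $|\Psi(t)|\ge\sqrt I/C$ and $|\Phi_1(t)/\Phi_1(t/2)|\le C$.

Taking $b=\min(\sqrt I,1)/C$, we conclude that $\mathcal R\ge\min(I,1)^{(s+p)/2}/C$. Thus $\mathcal R\ge N^{-(s+p)/2}/C$ with probability at least $\eta/4$. This contradicts \eqref{resp}, because $s+p<1$.
\end{proof}

Case (A) shows that the order $1-s$ in Assumption~\ref{A2}(iii) cannot be replaced by a smaller number, for any $s\in(0,1)$. The same is true for $s=0$, since we may choose a small H\"older exponent and $p$ close to one.

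\section{Concluding remarks}

With the conditions above on the initial law and the jumps, the optimal mean-field rate for CBO requires no regularity of the objective function. Two questions remain open when $s=0$. Our estimates lose powers of $\log(1/h)$ in lower-order terms, so they do not cover $h<\exp(-N^\kappa)$ or the continuous-time system. In addition, Gaussian jumps satisfy Assumption~\ref{A2}(iii) for every $s>0$ but not for $s=0$, and Proposition~\ref{counter} does not decide this endpoint. As in \cite{KST,GHV,BRV}, the constant in \eqref{rate} depends on $T$ and $\alpha$, and we make no claim of uniformity in either.

\end{document}
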